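\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{plainstmt}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\title[Charge deficiency and charge transport]
{Charge Deficiency, Charge Transport and Comparison of Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Avron, Seiler and Simon that the Hall
charge transport of a Fermi projection is minus the Fredholm index associated
with a flux tube. Both quantities are integrals over triangles in the plane.
Rounding the polar angle to the middle of its quadrant shows that the two
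integrands differ by three terms, one for each side of the triangle, and each
term integrates to zero because $P^2=P$. Neither Connes' area formula nor
covariance is needed. The proof works in the continuum, for all switches and
under the original decay condition.
\end{abstract}

\maketitle

\section{Introduction}

The integer in the integer Hall effect has two descriptions in terms of the
Fermi projection $P$. One is the charge $Q$ carried across a line by a voltage
pulse, which is a trace of the adiabatic curvature. The other counts the states
that cross the Fermi energy when a flux quantum is inserted, and is a Fredholm
index. The relation between the Hall conductance and an index is due to
Bellissard \cite{B,BES}. The main theorem of Avron, Seiler and Simon
\cite[Theorem 6.8]{ASS} states that, for a covariant Fermi projection of a
magnetic Schr\"odinger operator with a gap,
\[
Q=-2\pi i\int dy\,dz\;p(0,y)\,p_\perp(y,z)\,p(z,0)\;y\wedge z
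 =-\Index\Big(P\frac{z}{|z|}P\Big).
\tag{1.1}
\]
Here $p$ and $p_\perp$ are the kernels of $P$ and $1-P$, and in the last member
$z$ is the complex coordinate of the plane.

The original proof reduces each end of (1.1) to the middle. For the index this
takes covariance and Connes' area formula \cite{C}. Aizenman and Graf \cite{AG}
streamlined the argument for ergodic lattice models. Elgart, Graf and Schenker
\cite[Appendix]{EGS} removed covariance on the lattice, by averaging the flux
position over a large box and then applying the area formula. The recent proof
in \cite[Appendix C]{MS} also restores translation invariance by averaging.
There are operator theoretic routes as well. One deforms the Fredholm operator
into an operator built from an exponentiated switch \cite{K,BSS}. Another,
carried out for Landau levels in \cite{TX}, rests on the theory of Helton--Howe
and Carey--Pincus.

Our purpose is to compare the two ends of (1.1) directly. We borrow two ideas.
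The first is Kitaev's \cite[Appendix C]{K}: the imaginary part of
$p(x,y)p(y,z)p(z,x)$ is a conserved ``2-current'', so it integrates to zero
against functions of only two of the three points. This principle is used in
\cite{K}, by Ludewig and Thiang \cite{LT} and by Drouot \cite{D} to compare
Kubo formulas for different partitions of space, and these works are the closest
to ours in method. The second is to subtract an angle from its sine so as to
gain integrability, as in Colin de Verdi\`ere's proof of the area formula (see
\cite{AG}).

The step that we have not seen elsewhere is Lemma 3.2. It is an explicit
identity between the flux tube and a pair of step functions, and it lets
Kitaev's principle act on the index itself. No integral has to be evaluated, no
average over a growing box is taken, and no operator is deformed.

Section 2 writes the two quantities as integrals. This part is common to the
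proofs that work with kernels, and we include it in full. Section 3 proves that
the integrals agree. Section 4 obtains the middle member of (1.1) and recovers
Theorems 4.2 and 8.2 of \cite{ASS}. Appendix A derives the decay of $p$ from the
gap. No result of \cite{ASS} is assumed. We use only textbook properties of
Schatten classes and of the Fredholm index and, in the appendix, the Gaussian
bound on the heat kernel.

\section{Two Integrals over Triangles}

In this section we define the charge transport and the index, and express both
through a single functional. We identify $\R^2$ with $\mathbb C$, so that
$x\wedge y=x_1y_2-x_2y_1=\operatorname{Im}(\bar xy)$. Relations between kernels
hold almost everywhere, and $C$ denotes constants that may change from line to
line.

\begin{stmt}{Hypothesis (2.1)}
$P$ is an orthogonal projection in $L^2(\R^2)$ whose integral kernel satisfies
\[
|p(x,y)|\le k(x-y),\qquad k(v)=C(1+|v|)^{-\eta},\qquad \eta>2 .
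\]
\end{stmt}

This is the decay condition of \cite{ASS}, and it is assumed throughout
Sections 2--4. By Appendix A it holds when the Fermi energy lies in a gap.

\begin{plainstmt}{Definition (2.2)}
A \emph{switch} is a nondecreasing function on $\R$ whose total increase is $1$.
Given two switches, let $\Lambda_j$ also denote multiplication by
$\Lambda_j(x_j)$, and put $\Lambda(x)=(\Lambda_1(x_1),\Lambda_2(x_2))$. At
$\Phi=0$ the family $e^{i\Phi\cdot\Lambda}Pe^{-i\Phi\cdot\Lambda}$,
$\Phi\in\R^2$, has derivatives $\partial_jP=i[\Lambda_j,P]$ and adiabatic
curvature
\[
\omega_{12}=iP[\partial_1P,\partial_2P]P=-i[P\Lambda_1P,P\Lambda_2P].
\]
Let $\chi_L$ be the characteristic function of $\Omega_L=[-L,L]^2$. The
\emph{Hall charge transport} is
\[
Q=-2\pi\lim_{L\to\infty}\Tr\,\chi_L\,\omega_{12}\,\chi_L .
\]
(Changing $\Phi$ conjugates $\omega_{12}$ by a unitary commuting with $\chi_L$,
and so leaves $Q$ unchanged.) The \emph{flux tube} at $a\in\R^2$ is the operator
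$U_a$ of multiplication by $u_a(x)=(x-a)/|x-a|$. The \emph{charge deficiency} is
the index of $PU_0P$ as an operator on $\Ran P$.
\end{plainstmt}

Put
\[
t(x,y,z)=p(x,y)\,p(y,z)\,p(z,x),\qquad \tau=\operatorname{Im}t .
\]
For a bounded map $f:\R^2\to\R^2$ let
\begin{align*}
\Delta_f(x,y,z)&=f(x)\wedge f(y)+f(y)\wedge f(z)+f(z)\wedge f(x)\\
&=\big(f(y)-f(x)\big)\wedge\big(f(z)-f(x)\big),
\end{align*}
and, when the limit exists,
\[
S(f)=\lim_{L\to\infty}\int_{\Omega_L}dx\int dy\,dz\;\tau\,\Delta_f .
\]
If $\tau\Delta_f\in L^1(\R^6)$, then $S(f)$ is simply its integral. We need four
elementary facts.

\smallskip
(a) The function $t$ is invariant under cyclic permutations of $x,y,z$, and is
conjugated by the exchange $y\leftrightarrow z$. In an integral against a
function that is odd under this exchange, $t$ can therefore be replaced by
$i\tau$.

(b) Since $P^2=P=P^*$,
\[
\int\tau(x,y,z)\,dz=\operatorname{Im}|p(x,y)|^2=0 .
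\tag{2.1}
\]
By (a), the integrals of $\tau$ over $x$ alone and over $y$ alone vanish too.

(c) One of $|w|$ and $|v-w|$ is at least $|v|/2$, so
$(k*k)(v)\le2\|k\|_1k(v/2)\le Ck(v)$. As $\eta>2$,
\[
M=\int dv\,dw\;k(v)k(w)k(v-w)\,|v|^2\le C\int k(v)^2|v|^2\,dv<\infty .
\tag{2.2}
\]

(d) Let $K_1,K_2,K_3$ have kernels bounded by $Ck(x-y)$. They are bounded
operators, and $\chi_LK_1$ and $K_2K_3\chi_L$ are Hilbert--Schmidt. The product
of these two is therefore trace class, with
\[
\Tr\,\chi_LK_1K_2K_3\chi_L
=\int_{\Omega_L}dx\int dy\,dz\;K_1(x,y)K_2(y,z)K_3(z,x).
\]

\begin{stmt}{Proposition (2.3)}
For any two switches, $\int|\tau\Delta_\Lambda|\le M$. The limit defining $Q$
exists, and
\[
Q=-2\pi S(\Lambda).
\]
\end{stmt}

\begin{proof}
By (d) and (a),
\[
\Tr\,\chi_L\omega_{12}\chi_L
=\int_{\Omega_L}dx\int dy\,dz\;\tau\;\Lambda(y)\wedge\Lambda(z)
=\int_{\Omega_L}dx\int dy\,dz\;\tau\,\Delta_\Lambda ,
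\]
since the two added terms integrate to zero by (b). The function
$\Lambda_j(\cdot+b)-\Lambda_j$ has constant sign and integral $b$. Each of the
two terms of $(\Lambda(x+v)-\Lambda(x))\wedge(\Lambda(x+w)-\Lambda(x))$ is the
product of such a function of $x_1$ and such a function of $x_2$. Hence
\[
\int\Delta_\Lambda(x,x+v,x+w)\,dx=v\wedge w,\qquad
\int|\Delta_\Lambda(x,x+v,x+w)|\,dx\le|v_1w_2|+|v_2w_1| .
\tag{2.3}
\]
The last expression is at most $\frac12(|v|^2+|w|^2)$, so (2.2) gives
$\int|\tau\Delta_\Lambda|\le M$. Now let $L\to\infty$.
\end{proof}

\begin{stmt}{Proposition (2.4)}
Let $U$ be multiplication by a function $u$ with $|u|=1$ such that, for some
$a\in\R^2$,
\[
|u(x+v)-u(x)|\le C\min\big(1,|v|/|x-a|\big).
\tag{2.4}
\]
Then $[P,U]$ is compact, $PUP$ is Fredholm on $\Ran P$, and
\[
\Index(PUP)=2S(u).
\]
\end{stmt}

\begin{plainstmt}{Remark (2.5)}
The flux tube $u_a$ satisfies (2.4) with $C=2$. The proposition is a form of
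\cite[Proposition 3.6]{ASS}. The dyadic estimate below replaces the use of
Russo's theorem there. The pairing of eigenvalues is taken from \cite{ASS2}.
\end{plainstmt}

\begin{proof}
Let $P'=UPU^*$ and $D=P-P'$. The kernel of $D$ is
$p(x,y)\big(1-u(x)\bar u(y)\big)$.

We first show that $D$ belongs to the third Schatten class. Let $E_0$ be the
characteristic function of $\{|x-a|<1\}$ and $E_j$, $j\ge1$, that of
$\{2^{j-1}\le|x-a|<2^j\}$. The operator $E_0D$ is Hilbert--Schmidt. For $j\ge1$
and $0\le\beta\le1$,
\[
|(E_jD)(x,x+v)|\le C\,E_j(x)\,2^{-j\beta}\,|v|^\beta k(v).
\]
Taking $\beta=1$ gives $\|E_jD\|_2\le C$. Taking $0<\beta<\min(1,\eta-2)$ gives
$\|E_jD\|\le C2^{-j\beta}$, by Young's inequality. Thus
$\|E_jD\|_3^3\le\|E_jD\|\,\|E_jD\|_2^2\le C2^{-j\beta}$, and
$\|D\|_3\le\sum_j\|E_jD\|_3<\infty$. In particular $[P,U]=DU$ is compact, and
$PU^*P$ inverts $PUP$ modulo compact operators.

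Next, $B=1-P-P'$ satisfies $BD=-DB$ and $B^2=1-D^2$. For $0<\lambda<1$ it
therefore maps $\Ker(D-\lambda)$ bijectively onto $\Ker(D+\lambda)$, and so
\[
\Tr D^3=\dim\Ker(D-1)-\dim\Ker(D+1).
\]
Here $\Ker(D-1)=\Ran P\cap\Ker P'$ is the null space of $PU^*P$ in $\Ran P$,
while $\Ker(D+1)=\Ran P'\cap\Ker P$ is the image under $U$ of the null space of
$PUP$ in $\Ran P$. Hence $\Tr D^3=-\Index(PUP)$.

Finally, multiplying out gives
\[
\big(1-u(x)\bar u(y)\big)\big(1-u(y)\bar u(z)\big)\big(1-u(z)\bar u(x)\big)
=2i\,\Delta_u(x,y,z).
\]
By (d) and (a), $\Tr D^3=\lim_L\Tr\chi_LD^3\chi_L=-2S(u)$.
\end{proof}

\section{Comparing Angles}

In this section we prove the equality of the two ends of (1.1). No homogeneity
is assumed.

\begin{stmt}{Theorem (3.1)}
Let $P$ satisfy Hypothesis 2.1. For any two switches and any $a\in\R^2$,
\[
Q=-\Index(PU_aP).
\]
\end{stmt}

By Section 2, the claim is that $S(u_a)=\pi S(\Lambda)$. We compare the flux
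tube $u(x)=x/|x|$ with the pair of step switches
\[
s(x)=\tfrac12(\sgn x_1,\sgn x_2).
\]
As $x$ goes around the origin, $u$ runs around a circle of area $\pi$, and $s$
runs through the corners of a square of area $1$. The following lemma accounts
for the difference.

\begin{stmt}{Lemma (3.2)}
There is a function $r$ such that, for points off the coordinate axes,
\[
\Delta_u(x,y,z)-\pi\Delta_s(x,y,z)=r(x,y)+r(y,z)+r(z,x)
\tag{3.1}
\]
and
\[
\int|r(x,x+v)|\,dx\le C|v|^2 .
\tag{3.2}
\]
\end{stmt}

\begin{proof}
Let $h(x)\in(-\frac\pi4,\frac\pi4)$ be the angle from the bisector of the
quadrant containing $x$ to $x$, so that $u=\sqrt2\,s\,e^{ih}$. Put
\[
r(x,y)=u(x)\wedge u(y)-\pi\,s(x)\wedge s(y)-h(y)+h(x).
\]
The terms in $h$ cancel around a triangle, which proves (3.1).

Suppose that $|y-x|<|x|$, and let $\gamma$ be the oriented angle from $x$ to $y$
seen from the origin. Then $|\gamma|<\frac\pi2$ and $|\sin\gamma|\le|y-x|/|x|$.
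Put $\gamma'=\gamma-h(y)+h(x)$. We have $|\gamma'|<\pi$, and
$e^{i\gamma'}=2\bar s(x)s(y)$ is a power of $i$. So $\gamma'$ is $0$ or
$\pm\frac\pi2$, and at these three values
\[
\pi\,s(x)\wedge s(y)=\tfrac\pi2\sin\gamma'=\gamma' .
\]
Therefore
\[
r(x,y)=\sin\gamma-\gamma=O(|\gamma|^3).
\]
Since $r$ is bounded everywhere, $|r(x,x+v)|\le C\min(1,|v|/|x|)^3$. Integrating
over $x$ gives (3.2).
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Put $s_a(x)=s(x-a)$ and $r_a(x,y)=r(x-a,y-a)$. By (3.2) and (2.2), the function
$\tau(x,y,z)\,r_a(x,y)$ is integrable on $\R^6$. Integrating first over $z$, we
see from (2.1) that its integral is zero. By cyclic symmetry the same holds with
$r_a(y,z)$ or $r_a(z,x)$ in place of $r_a(x,y)$. Thus (3.1) gives
$S(u_a)=\pi S(s_a)$, that is,
\[
\Index(PU_aP)=2\pi S(s_a).
\tag{3.3}
\]

The left side does not depend on $a$. Indeed $u_a-u_0$ tends to zero at
infinity, so $P(U_a-U_0)$ is the norm limit of the Hilbert--Schmidt operators
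$P\chi_L(U_a-U_0)$, and is compact.

It remains to note that every switch is a mixture of steps. At its points of
continuity,
\[
\Lambda_j(x_j)=\text{const}+\tfrac12\int\sgn(x_j-b_j)\,d\Lambda_j(b_j).
\]
Now $\Delta_f$ is bilinear in the two components of $f$ and is unchanged when
constants are added to them. Hence $\Delta_\Lambda=\int\Delta_{s_b}\,d\nu(b)$,
where $\nu=d\Lambda_1\otimes d\Lambda_2$ is a probability measure. By
Proposition 2.3, $\int|\tau\Delta_{s_b}|\le M$ for all $b$. Fubini's theorem and
(3.3) then give
\[
Q=-2\pi\int S(s_b)\,d\nu(b)=-\Index(PU_aP).\qedhere
\]
\end{proof}

\section{Covariance, Winding Numbers and Disorder}

In this section we read off the statements of \cite{ASS} in their original form.
A projection is \emph{covariant} if for each $a\in\R^2$ there is a function
$W_a$ of modulus one with $p(x,y)=W_a(x)\,p(x-a,y-a)\,\overline{W_a(y)}$ for all
$x,y$.

\begin{stmt}{Theorem (4.1)}
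If $P$ is covariant and satisfies Hypothesis 2.1, then \textup{(1.1)} holds for
any two switches.
\end{stmt}

\begin{proof}
The phases cancel in $t$, so $t(x,x+y,x+z)=t(0,y,z)$. Proposition 2.3, the first
formula in (2.3) and fact (a) give
\[
Q=-2\pi\int dy\,dz\;\tau(0,y,z)\;y\wedge z
 =2\pi i\int dy\,dz\;p(0,y)\,p(y,z)\,p(z,0)\;y\wedge z .
\tag{4.1}
\]
This is the middle member of (1.1), because $p_\perp(y,z)=\delta(y-z)-p(y,z)$
and $y\wedge y=0$. The remaining equality is Theorem 3.1.
\end{proof}

Together with Appendix A, this proves \cite[Theorem 6.8]{ASS}. The next
corollary, combined with (4.1), is \cite[Theorem 4.2]{ASS}. The device of taking
roots is borrowed from the proof of Theorem 3.11 there.

\begin{stmt}{Corollary (4.2)}
Let $U$ be multiplication by a function $u$ of modulus one, differentiable off
the origin, with $|\nabla u(x)|\le C/|x|$ and winding number $N$. Then
$\Index(PUP)=-NQ$.
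\end{stmt}

\begin{proof}
Such functions, with all values of $C$ and $N$, form a group. They satisfy
(2.4) with $a=0$: use the mean value inequality if $|v|\le|x|/2$, and $|u|=1$
otherwise. Since they commute with $P$ modulo compact operators, the index is
additive on this group. Write $u=u_0^Ne^{i\psi}$ with $\psi$ real and
differentiable on $\R^2\setminus\{0\}$. For every $n\ge1$ the function
$e^{i\psi/n}$ belongs to the group. So $\Index(Pe^{i\psi}P)$ is divisible by
every $n$, and vanishes. Hence $\Index(PUP)=N\Index(PU_0P)=-NQ$.
\end{proof}

The ergodic statement, \cite[Theorem 8.2]{ASS}, follows because Theorem 3.1
applies to each sample separately. Let $T_a$, $a\in\R^2$, be an ergodic action
on a probability space with points $\xi$. Let $Z_a$ be a magnetic translation,
that is, translation by $a$ followed by multiplication by a function of modulus
one.

\begin{stmt}{Corollary (4.3)}
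Let $P_\xi$ be a weakly measurable family of projections, each satisfying
Hypothesis 2.1, with $P_{T_a\xi}=Z_aP_\xi Z_a^*$. Let $U$ be as in Corollary
4.2, with $N=1$. Then almost surely $-\Index(P_\xi UP_\xi)=Q_\xi=\langle
Q\rangle$, where $\langle Q\rangle$ is the mean of $Q_\xi$.
\end{stmt}

\begin{proof}
As a limit of traces, $Q_\xi$ is measurable. Conjugation by $Z_a$ only moves a
flux tube, so Theorem 3.1 gives $Q_{T_a\xi}=Q_\xi$. By ergodicity $Q_\xi$ is
almost surely constant. Now apply Corollary 4.2.
\end{proof}

\section*{Appendix A}

Here we check that the Fermi projections of \cite[Theorem 6.8]{ASS} satisfy
Hypothesis 2.1. This is well known, and the argument is that of Combes and
Thomas \cite{CT}.

Let $H=(-i\nabla-A)^2+V$ be defined as a quadratic form, with
$A\in L^2_{\rm loc}(\R^2;\R^2)$ and $V$ real and in the Kato class. We quote the
following consequence of the Gaussian heat kernel bound and the diamagnetic
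inequality \cite[Sections B.6, B.7, B.13]{S}: $H$ is bounded below, and
$G=e^{-H}$ has a kernel with $|g(x,y)|\le Ce^{-c|x-y|^2}$ for some $c>0$.

\begin{stmt}{Theorem (A.1)}
If the real number $E$ is not in the spectrum of $H$, then the spectral
projection $P$ of $H$ for $(-\infty,E)$ has a kernel with
$|p(x,y)|\le Ce^{-\kappa|x-y|}$ for some $\kappa>0$.
\end{stmt}

\begin{proof}
Let $\Gamma$ be the circle with diameter $[e^{-E},e^{-E}+\|G\|]$. It avoids the
spectrum of $G$ and does not enclose $0$, and
\[
P=GFG,\qquad F=\frac1{2\pi i}\oint_\Gamma\zeta^{-2}(\zeta-G)^{-1}\,d\zeta .
\]
Thus $p(x,y)=\langle g_x,Fg_y\rangle$, where $g_y=g(\cdot,y)$.

Let $\rho$ be a bounded real function with Lipschitz constant at most $1$. The
kernel of $e^{\kappa\rho}Ge^{-\kappa\rho}-G$ is bounded by
$Ce^{-c|x-y|^2}(e^{\kappa|x-y|}-1)$, so this operator has norm $O(\kappa)$ as
$\kappa\to0$, uniformly in $\rho$. For small $\kappa>0$, the Neumann series for
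the resolvents on $\Gamma$ gives $\|e^{\kappa\rho}Fe^{-\kappa\rho}\|\le C$, again
uniformly in $\rho$. Hence
\[
|p(x,y)|\le C\,\|e^{-\kappa\rho}g_x\|\,\|e^{\kappa\rho}g_y\|
\le Ce^{-\kappa(\rho(x)-\rho(y))}.
\]
Take $\rho(w)=\min(|w-y|,|x-y|)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~M.~Graf, ``Localization bounds for an electron
gas'', J.\ Phys.\ A \textbf{31}, 6783--6806 (1998).

\bibitem{ASS} J.~E.~Avron, R.~Seiler and B.~Simon, ``Charge deficiency, charge
transport and comparison of dimensions'', Comm.\ Math.\ Phys.\ \textbf{159},
399--422 (1994); arXiv:physics/9803014.

\bibitem{ASS2} J.~E.~Avron, R.~Seiler and B.~Simon, ``The index of a pair of
projections'', J.\ Funct.\ Anal.\ \textbf{120}, 220--237 (1994).

\bibitem{B} J.~Bellissard, ``Ordinary quantum Hall effect and non-commutative
cohomology'', in \emph{Localization in Disordered Systems}, W.~Weller and
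P.~Ziesche, Eds., Teubner, Leipzig (1988).

\bibitem{BES} J.~Bellissard, A.~van Elst and H.~Schulz-Baldes, ``The
noncommutative geometry of the quantum Hall effect'', J.\ Math.\ Phys.\
\textbf{35}, 5373--5451 (1994).

\bibitem{BSS} A.~Bols, J.~Schenker and J.~Shapiro, ``Fredholm homotopies for
strongly-disordered 2D insulators'', arXiv:2110.07068.

\bibitem{CT} J.~M.~Combes and L.~Thomas, ``Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators'', Comm.\ Math.\ Phys.\
\textbf{34}, 251--270 (1973).

\bibitem{C} A.~Connes, ``Non-commutative differential geometry'', Publ.\ Math.\
IHES \textbf{62}, 257--360 (1985).

\bibitem{D} A.~Drouot, ``Geometric bulk conductances in even dimensions'',
arXiv:2610.16208.

\bibitem{EGS} A.~Elgart, G.~M.~Graf and J.~H.~Schenker, ``Equality of the bulk
and edge Hall conductances in a mobility gap'', Comm.\ Math.\ Phys.\
\textbf{259}, 185--221 (2005).

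\bibitem{K} A.~Kitaev, ``Anyons in an exactly solved model and beyond'', Ann.\
Phys.\ \textbf{321}, 2--111 (2006).

\bibitem{LT} M.~Ludewig and G.~C.~Thiang, ``Quantization of conductance and the
coarse cohomology of partitions'', arXiv:2308.02819.

\bibitem{MS} A.~Martinian and T.~Stoiber, ``Kubo formulas and bulk-edge
correspondence for curved boundaries'', arXiv:2608.29524.

\bibitem{S} B.~Simon, ``Schr\"odinger semigroups'', Bull.\ Amer.\ Math.\ Soc.\
\textbf{7}, 447--526 (1982).

\bibitem{TX} G.~C.~Thiang and J.~Xia, ``Fock space: A bridge between Fredholm
index and the quantum Hall effect'', arXiv:2401.07449.

\end{thebibliography}

\end{document}
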